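\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\hb}{\mathbf{h}_b}
\newcommand{\gb}{\mathbf{g}_b}
\newcommand{\hte}{\tilde{\mathbf{h}}_e}
\newcommand{\gte}{\tilde{\mathbf{g}}_e}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}

\allowdisplaybreaks[3]

\begin{document}

\title{Worst-Case Secure Transmission in MISO Channels Without the $\mathcal{S}$-Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits worst-case secrecy rate maximization for multiple-input single-output (MISO) wiretap channels in which the eavesdropper's link is known up to a norm-bounded error. Huang and Swindlehurst showed that this non-convex maximin problem is equivalent to a quasiconvex program with a linear matrix inequality constraint. Their proof uses the $\mathcal{S}$-procedure and two generalized Schur complements. We give a proof that needs only the Cauchy--Schwarz inequality and the completion of a square. The transmit covariance is replaced by a single beam before the channel error is considered, and for a single beam the auxiliary variables of the program can be written down explicitly. The same idea proves the corresponding equivalences for cooperative jamming and for transmission under a quality-of-service constraint. An example shows that the minimum in the quasiconvex program must be read as an infimum.
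\end{abstract}

\section{Introduction}
A wireless link can be kept secret by physical means when the intended receiver has an advantage over the eavesdropper \cite{Wyner,Csiszar}. A transmitter with several antennas can create such an advantage by shaping its signal. For the multiple-input single-output (MISO) wiretap channel with perfect channel state information (CSI), the best transmit covariance is a single beam along a generalized eigenvector \cite{Shafiee,Khisti}. Since the eavesdropper's channel is seldom known exactly, it is natural to maximize the secrecy rate that is guaranteed over a ball of channel errors.

This worst-case problem was related to robust cognitive radio design in \cite{Zhang}. Huang and Swindlehurst \cite{Huang} proved that it is equivalent to a linear fractional program with a linear matrix inequality (LMI) constraint, and gave similar reformulations for a friendly jammer and for a quality-of-service (QoS) constraint. Li and Ma \cite{LiMa} obtained a semidefinite program for a more general model, and showed from its optimality conditions that beamforming is optimal. The reformulations in \cite{Huang,LiMa} both rest on the losslessness of the $\mathcal{S}$-procedure, a duality theorem for non-convex quadratic problems whose proofs are surveyed in \cite{Polik}. It can be replaced by the theory of the trust region subproblem, which requires a nonlinear equation for the multiplier and a separate treatment of the so-called hard case \cite{More}. Li and Petropulu \cite{LiPet} solved the maximin problem explicitly, but they take the optimality of beamforming from \cite{LiMa} and do not derive the LMI program.

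In this paper, we prove the equivalence of \cite[Proposition~1]{Huang} with no duality theorem, optimality condition, eigenvalue or matrix inverse. Every covariance dominates a beam that delivers the same power to the intended receiver. Seen through one beam, the ball of channel errors is a disc in the complex plane, and the choice of the auxiliary variables reduces to minimizing $(1+s)a^2+(1+1/s)c^2$ over $s>0$. The ingredients are known. The beam is the rank-one construction used by Liu \textit{et al.} \cite{Liu} to show that a semidefinite relaxation is tight. Ren \textit{et al.} \cite{Ren} use it for robust secrecy, after applying the $\mathcal{S}$-procedure. The worst-case gain of a beam is computed in \cite{Vorobyov,LiPet}, and the scalar minimization is the equality case of Young's inequality. Our contribution is to observe that, when the beam is extracted \emph{first}, these facts prove the equivalence and the $\mathcal{S}$-procedure is no longer needed.

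Section~\ref{sec:sm} fixes the model, and Section~\ref{sec:rdt} contains the main result with its complete proof. Sections~\ref{sec:rcj} and~\ref{sec:qos} carry the argument over to cooperative jamming and to the QoS constraint. An example is worked out in Section~\ref{sec:ne}, and Section~\ref{sec:con} concludes.

Channels are row vectors and beamformers are column vectors. We write $(\cdot)^H$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm, $\tr(\cdot)$ for the trace and $\I$ for an identity matrix. The relation $\mathbf{A}\succeq\mathbf{B}$ means that $\mathbf{A}-\mathbf{B}$ is Hermitian positive semidefinite.

\section{System Model} \label{sec:sm}
The model is that of \cite{Huang}. A source (Alice) with $N_a$ antennas transmits to a receiver (Bob) and is overheard by an eavesdropper (Eve). Bob and Eve have one antenna each. A Helper with $N_h$ antennas may jam Eve.

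\subsection{Direct Transmission and Cooperative Jamming}
Alice and the Helper send independent zero-mean Gaussian vectors $\mathbf{x}$ and $\mathbf{z}$ with covariances $\Q_x$ and $\Q_z$, so that
\begin{equation}
y_b=\hb\mathbf{x}+\gb\mathbf{z}+n_b, \qquad
y_e=\mathbf{h}_e\mathbf{x}+\mathbf{g}_e\mathbf{z}+n_e .
\end{equation}
Direct transmission is the case $\mathbf{z}=\mathbf{0}$. The Gaussian noise terms have arbitrary variances $\sigma_b^2,\sigma_e^2>0$, which in \cite{Huang} are both equal to $\sigma^2$. The individual power constraints define the sets
$\mathcal{Q}_x=\{\Q_x\succeq0:\tr(\Q_x)\le P_S\}$ and
$\mathcal{Q}_z=\{\Q_z\succeq0:\tr(\Q_z)\le P_J\}$.

\subsection{Channel Mismatch}
Bob's channels are known exactly. Eve's channels lie within distances $\epsilon_h\ge0$ and $\epsilon_g\ge0$ of the estimates $\hte$ and $\gte$. The largest signal power and the smallest jamming power that Eve can receive are therefore
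\begin{align}
L(\Q_x)&=\max_{\|\e\|\le\epsilon_h}\ (\hte+\e)\Q_x(\hte+\e)^H, \\
J(\Q_z)&=\min_{\|\e\|\le\epsilon_g}\ (\gte+\e)\Q_z(\gte+\e)^H .
\end{align}

\section{Robust Direct Transmission} \label{sec:rdt}
With a silent Helper, the worst-case secrecy rate is maximized by solving
\begin{equation} \label{eq:maximin}
\max_{\Q_x\in\mathcal{Q}_x}\ \min_{\|\e\|\le\epsilon_h}\
\frac{\sigma_b^2+\hb\Q_x\hb^H}{\sigma_e^2+(\hte+\e)\Q_x(\hte+\e)^H}.
\end{equation}
The reciprocal of the inner minimum is
\begin{equation}
\rho(\Q_x)=\frac{\sigma_e^2+L(\Q_x)}{\sigma_b^2+\hb\Q_x\hb^H},
\end{equation}
and the corresponding rate is $\log_2[\rho(\mathbf{0})/\rho(\Q_x)]$. Thus \eqref{eq:maximin} asks for the minimum $\rho^*$ of the continuous function $\rho$ on the compact set $\mathcal{Q}_x$. The quasiconvex program of \cite{Huang} is
\begin{subequations} \label{eq:lfp}
\begin{align}
\inf_{\Q_x,\mu,\bPsi}&\quad T=\frac{\sigma_e^2+U}{\sigma_b^2+\hb\Q_x\hb^H},
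\qquad U=\mu\epsilon_h^2+\hte(\Q_x+\bPsi)\hte^H \label{eq:obj}\\
\textrm{s.t.}&\quad
\begin{bmatrix}\bPsi&\Q_x\\ \Q_x&\mu\I-\Q_x\end{bmatrix}\succeq0 \label{eq:lmi}\\
&\quad \Q_x\in\mathcal{Q}_x,\quad \mu\ge0 .
\end{align}
\end{subequations}
We have written $\hte\mathbf{A}\hte^H$ for $\tr(\mathbf{A}\hte^H\hte)$, and an infimum in place of a minimum because the latter may not exist (see Section~\ref{sec:ne}). To each $\Q_x\succeq0$ we associate the beam
\begin{equation} \label{eq:beam}
\w=\frac{\Q_x\hb^H}{\sqrt{\hb\Q_x\hb^H}},
\end{equation}
with $\w=\mathbf{0}$ if the denominator vanishes.

\begin{proposition} \label{th:main}
Problems \eqref{eq:maximin} and \eqref{eq:lfp} are equivalent. Specifically,
\begin{enumerate}
\item[(i)] every feasible point of \eqref{eq:lfp} satisfies $\rho(\Q_x)\le T(\Q_x,\mu,\bPsi)$;
\item[(ii)] for every $\Q_x\in\mathcal{Q}_x$, the points
\begin{equation} \label{eq:point}
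X_s=\big(\w\w^H,\ (1+1/s)\|\w\|^2,\ s\,\w\w^H\big),\qquad s>0,
\end{equation}
are feasible for \eqref{eq:lfp}, and $\inf_{s>0}T(X_s)\le\rho(\Q_x)$.
\end{enumerate}
Hence the optimal value of \eqref{eq:lfp} is $\rho^*$. A solution of \eqref{eq:lfp}, exact or within $\delta$, has a covariance that minimizes $\rho$ to the same accuracy. Conversely, every solution of \eqref{eq:maximin} yields through \eqref{eq:point} a solution or a minimizing sequence of \eqref{eq:lfp}.
\end{proposition}

\begin{IEEEproof}
(i) Let $\|\e\|\le\epsilon_h$. Multiplying \eqref{eq:lmi} by $[\,\hte,\ -\e\,]$ on the left and by its conjugate transpose on the right gives
\begin{equation} \label{eq:form}
\hte(\Q_x+\bPsi)\hte^H+\mu\|\e\|^2-(\hte+\e)\Q_x(\hte+\e)^H\ge0 .
\end{equation}
Since $\mu\ge0$, it follows that $L(\Q_x)\le U$, and so $\rho(\Q_x)\le T$.

(ii) For every row vector $\bk$, the Cauchy--Schwarz inequality gives
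$|\bk\Q_x\hb^H|^2\le(\bk\Q_x\bk^H)(\hb\Q_x\hb^H)$. Therefore
\begin{equation} \label{eq:cs}
\w\w^H\preceq\Q_x, \qquad |\hb\w|^2=\hb\Q_x\hb^H,
\end{equation}
and in particular $\w\w^H\in\mathcal{Q}_x$. Put $a=|\hte\w|$ and $c=\epsilon_h\|\w\|$. As $\e$ ranges over its ball, the number $\e\w$ fills the disc of radius $c$ about the origin. Thus
\begin{equation} \label{eq:disc}
(a+c)^2=L(\w\w^H)\le L(\Q_x).
\end{equation}
The point $X_s$ is feasible, because there the matrix in \eqref{eq:lmi} equals
\begin{equation} \label{eq:split}
\frac1s\begin{bmatrix}s\w\\ \w\end{bmatrix}\begin{bmatrix}s\w\\ \w\end{bmatrix}^H
+\Big(1+\frac1s\Big)\begin{bmatrix}\mathbf{0}&\mathbf{0}\\ \mathbf{0}&\|\w\|^2\I-\w\w^H\end{bmatrix}\succeq0 .
\end{equation}
At this point,
\begin{equation} \label{eq:square}
U=(1+s)a^2+\Big(1+\frac1s\Big)c^2=(a+c)^2+\frac{(sa-c)^2}{s}.
\end{equation}
The last term has infimum zero: take $s=c/a$ if $ac>0$, let $s\to0$ if $c=0$, and let $s\to\infty$ if $a=0$. By \eqref{eq:disc}, $\inf_sU\le L(\Q_x)$. By \eqref{eq:cs}, the denominators of $T(X_s)$ and $\rho(\Q_x)$ are equal, and (ii) follows.

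Finally, the optimal value of \eqref{eq:lfp} is at least $\rho^*$ by (i) and at most $\rho^*$ by (ii). The last two assertions are then restatements of (i) and (ii).
\end{IEEEproof}

The proof in \cite{Huang} shows that the bound $L(\Q_x)\le U$ can be made tight for every covariance, and this is where it needs non-convex duality. By \eqref{eq:cs}, tightness is only required for beams, where it is the scalar identity \eqref{eq:square}.

The passage from $\Q_x$ to $\w\w^H$ does not even alter an optimal covariance when secret communication is possible. The next proposition records this, and so recovers the rank-one property of \cite{LiMa} for the present model.

\begin{proposition} \label{th:struct}
Suppose that the optimal worst-case secrecy rate is positive. Then every solution of \eqref{eq:maximin} satisfies $\Q_x^*=\w\w^H$ and $\|\w\|^2=P_S$, with $\w$ given by \eqref{eq:beam}. A worst-case mismatch is $\e^*=\epsilon_he^{j\theta}\w^H/\|\w\|$, where $\theta$ is any phase with $\hte\w=e^{j\theta}|\hte\w|$. The solutions of \eqref{eq:maximin} are exactly the covariances that minimize $\inf_{\mu,\bPsi}T$ in \eqref{eq:lfp}.
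\end{proposition}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:struct}.
\end{IEEEproof}

If the optimal rate is zero, then $\Q_x=\mathbf{0}$, $\mu=0$, $\bPsi=\mathbf{0}$ solves both problems. For completeness, Appendix~\ref{app:rank} recalls the classical argument for tightness at covariances of higher rank. None of our propositions depends on it.

\section{Robust Cooperative Jamming} \label{sec:rcj}
Let the Helper be active, subject to the zero-forcing constraint $\gb\Q_z\gb^H=0$ of \cite{Huang}. Its only effect on the worst-case rate is to raise Eve's noise level from $\sigma_e^2$ to $\sigma_e^2+J(\Q_z)$. Alice's problem is therefore already covered by Proposition~\ref{th:main}, and the Helper's problem is
\begin{equation} \label{eq:jam}
\max_{\Q_z\in\mathcal{Q}_z}\ J(\Q_z)\qquad \textrm{s.t.}\quad \gb\Q_z\gb^H=0 .
\end{equation}
The semidefinite program of \cite[Proposition~3]{Huang} is
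\begin{subequations} \label{eq:jsdp}
\begin{align}
\sup_{\Q_z,\nu,\bPhi}&\quad V=\gte(\Q_z-\bPhi)\gte^H-\nu\epsilon_g^2 \label{eq:jobj}\\
\textrm{s.t.}&\quad
\begin{bmatrix}\bPhi&\Q_z\\ \Q_z&\nu\I+\Q_z\end{bmatrix}\succeq0,\quad \nu\ge0 \label{eq:jlmi}\\
&\quad \Q_z\in\mathcal{Q}_z,\quad \gb\Q_z\gb^H=0 . \label{eq:jcon}
\end{align}
\end{subequations}
We again extract a beam. This time it is matched to Eve's worst-case channel instead of Bob's channel.

\begin{lemma} \label{th:jam}
Let $\Q_z\succeq0$.
\begin{enumerate}
\item[(i)] If \eqref{eq:jlmi} holds, then $V(\Q_z,\nu,\bPhi)\le J(\Q_z)$.
\item[(ii)] There is a vector $\bv$ with $\bv\bv^H\preceq\Q_z$ such that the points
\begin{equation}
Y_s=\big(\bv\bv^H,\ (1/s-1)\|\bv\|^2,\ s\,\bv\bv^H\big),\qquad 0<s\le1,
\end{equation}
satisfy \eqref{eq:jlmi}, and $\sup_sV(Y_s)\ge J(\Q_z)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proof, including the formula for $\bv$, is given in Appendix~\ref{app:jam}.
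\end{IEEEproof}

\begin{proposition} \label{th:cj}
Problems \eqref{eq:jam} and \eqref{eq:jsdp} have the same optimal value, and their solutions correspond as in Proposition~\ref{th:main}.
\end{proposition}
\begin{IEEEproof}
By Lemma~\ref{th:jam}(i), the covariance of a feasible point of \eqref{eq:jsdp} achieves at least $V$ in \eqref{eq:jam}. Conversely, if $\Q_z$ satisfies \eqref{eq:jcon}, then so does $\bv\bv^H\preceq\Q_z$. The points $Y_s$ are then feasible, and $\sup_sV(Y_s)\ge J(\Q_z)$.
\end{IEEEproof}

\section{Robust Transmit Design with QoS Constraint} \label{sec:qos}
We now drop the zero-forcing constraint and require a signal to interference-plus-noise ratio (SINR) of at least $\gamma_t\ge0$ at Bob, under a global power budget $P$. Minimizing the worst-case SINR at Eve is the problem
\begin{subequations} \label{eq:qos}
\begin{align}
\min_{\Q_x,\Q_z\succeq0}&\quad \frac{L(\Q_x)}{\sigma_e^2+J(\Q_z)}\\
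\textrm{s.t.}&\quad \tr(\Q_x)+\tr(\Q_z)\le P,\quad
\hb\Q_x\hb^H\ge\gamma_t\,(\gb\Q_z\gb^H+\sigma_b^2). \label{eq:qcon}
\end{align}
\end{subequations}
With $U$ and $V$ as in \eqref{eq:obj} and \eqref{eq:jobj}, the program of \cite[Proposition~5]{Huang} is
\begin{equation} \label{eq:qlfp}
\inf_{\Q_x,\Q_z\succeq0,\ \mu\ge0,\ \nu,\bPsi,\bPhi}\ \frac{U}{\sigma_e^2+V}
\qquad\textrm{s.t.}\quad \eqref{eq:lmi},\ \eqref{eq:jlmi},\ \eqref{eq:qcon}.
\end{equation}
As usual for a linear fractional objective, its domain is $\sigma_e^2+V>0$.

\begin{proposition} \label{th:qos}
Problem \eqref{eq:qos} is feasible if and only if \eqref{eq:qlfp} is. The two problems have the same optimal value, and their solutions correspond as in Proposition~\ref{th:main}.
\end{proposition}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:qos}.
\end{IEEEproof}

\section{Numerical Example} \label{sec:ne}
The following example can be checked by hand, and shows that the limit in the proof of Proposition~\ref{th:main} cannot be avoided. Let $\hb=[1,\ 0]$, $\hte=[0,\ 1]$, $\epsilon_h=1/2$ and $\sigma_b^2=\sigma_e^2=P_S=1$. Write $q\le1$ for the $(1,1)$ entry of $\Q_x\in\mathcal{Q}_x$. Since $\|\w\|^2\ge|\hb\w|^2=q$, we have $L(\Q_x)\ge q/4$ by \eqref{eq:disc}, and hence
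\begin{equation}
\rho(\Q_x)\ge\frac{1+q/4}{1+q}\ge\frac58 .
\end{equation}
Equality throughout holds exactly for $\Q_x=\mathrm{diag}(1,0)$, so the optimal rate is $\log_2(8/5)$. For this covariance, $T(X_s)=5/8+1/(8s)$.

An exact minimizer of \eqref{eq:lfp} would have the same covariance, by Proposition~\ref{th:main}(i). It would also have $U=\mu/4+\Psi_{22}=1/4$ with $\Psi_{22}\ge0$, so that $\mu\le1$. However, the matrix in \eqref{eq:lmi} has the principal submatrix
$\left[\begin{smallmatrix}\Psi_{11}&1\\ 1&\mu-1\end{smallmatrix}\right]$,
which can be positive semidefinite only if $\mu>1$. Thus \eqref{eq:lfp} has no minimizer. This does not affect the bisection method of \cite{Huang}, which only seeks a point within a given tolerance of the optimal value.

\section{Conclusions} \label{sec:con}
We have given an elementary proof that worst-case secrecy rate maximization in the MISO wiretap channel is equivalent to the quasiconvex program of Huang and Swindlehurst. One direction evaluates the LMI on a single vector. The other replaces the covariance by a beam and supplies the auxiliary variables in closed form. The same two steps give the equivalences for the jamming and QoS-constrained designs.

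\appendices

\section{Proof of Proposition \ref{th:struct}} \label{app:struct}
By \eqref{eq:cs} and \eqref{eq:disc}, $\rho(\w\w^H)\le\rho(\Q_x^*)=\rho^*$, and a positive rate means that $\rho^*<\sigma_e^2/\sigma_b^2$. Hence $\sigma_b^2L(\w\w^H)<\sigma_e^2|\hb\w|^2$. It follows that $\w\ne\mathbf{0}$ and that
\begin{equation}
\rho(t\,\w\w^H)=\frac{\sigma_e^2+tL(\w\w^H)}{\sigma_b^2+t|\hb\w|^2}
\end{equation}
is strictly decreasing in $t>0$. Optimality therefore forces $\|\w\|^2=P_S$. The matrix $\Q_x^*-\w\w^H$ is then positive semidefinite with nonpositive trace, so it is zero. The stated mismatch gives $(\hte+\e^*)\w=e^{j\theta}(a+c)$, which attains the maximum in \eqref{eq:disc}.

Since $\Q_x^*=\w\w^H$, the points $X_s$ have covariance $\Q_x^*$, and so $\inf_{\mu,\bPsi}T=\rho^*$ at $\Q_x^*$. Conversely, any covariance with $\inf_{\mu,\bPsi}T=\rho^*$ solves \eqref{eq:maximin}, by Proposition~\ref{th:main}(i).

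\section{Proof of Lemma \ref{th:jam}} \label{app:jam}
(i) Evaluating the LMI in \eqref{eq:jlmi} on $[\,\gte,\ \e\,]$ with $\|\e\|\le\epsilon_g$ gives
\begin{equation}
(\gte+\e)\Q_z(\gte+\e)^H\ge\gte(\Q_z-\bPhi)\gte^H-\nu\|\e\|^2\ge V .
\end{equation}

(ii) If $J(\Q_z)=0$, take $\bv=\mathbf{0}$. Otherwise, let $\bk_0$ minimize $\bk\Q_z\bk^H$ over the ball $\|\bk-\gte\|\le\epsilon_g$, and set
\begin{equation}
\bv=\Q_z\bk_0^H\big/\sqrt{J(\Q_z)} .
\end{equation}
As in \eqref{eq:cs}, $\bv\bv^H\preceq\Q_z$. For any $\bk$ in the ball, the derivative of the quadratic form at $\bk_0$ along the segment towards $\bk$ is nonnegative. This says that $\re[(\bk-\bk_0)\Q_z\bk_0^H]\ge0$, or equivalently $\re(\bk\bv)\ge\sqrt{J(\Q_z)}$. The numbers $\bk\bv$ fill the disc with center $\gte\bv$ and radius $c=\epsilon_g\|\bv\|$. With $a=|\gte\bv|$, we conclude that
\begin{equation}
a-c\ge\re(\gte\bv)-c\ge\sqrt{J(\Q_z)}>0 .
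\end{equation}
At $Y_s$, the matrix in \eqref{eq:jlmi} is that of \eqref{eq:split} with $\bv$ in place of $\w$ and $1/s-1\ge0$ in place of $1+1/s$, so it is positive semidefinite. Moreover,
\begin{equation}
V(Y_s)=(1-s)a^2-\Big(\frac1s-1\Big)c^2=(a-c)^2-\frac{(sa-c)^2}{s}.
\end{equation}
Taking $s=c/a<1$ if $c>0$, and $s\to0$ if $c=0$, we obtain $\sup_sV(Y_s)=(a-c)^2\ge J(\Q_z)$.

\section{Proof of Proposition \ref{th:qos}} \label{app:qos}
At a feasible point of \eqref{eq:qlfp}, the covariances are feasible for \eqref{eq:qos}. By \eqref{eq:form} and Lemma~\ref{th:jam}(i), we have $U\ge L(\Q_x)\ge0$ and $0<\sigma_e^2+V\le\sigma_e^2+J(\Q_z)$. The objective of \eqref{eq:qlfp} is therefore at least that of \eqref{eq:qos}.

Conversely, let $(\Q_x,\Q_z)$ be feasible for \eqref{eq:qos}, and replace it by $(\w\w^H,\bv\bv^H)$. Bob's signal power is unchanged, while the total power and the interference at Bob do not increase, so \eqref{eq:qcon} still holds. For any $0<\delta<\sigma_e^2$, relations \eqref{eq:disc}--\eqref{eq:square} and Lemma~\ref{th:jam}(ii) provide points $X_s$ and $Y_{s'}$ that satisfy \eqref{eq:lmi} and \eqref{eq:jlmi}, with $U\le L(\Q_x)+\delta$ and $V\ge J(\Q_z)-\delta$. Together they form a feasible point of \eqref{eq:qlfp} whose objective is at most $[L(\Q_x)+\delta]/[\sigma_e^2+J(\Q_z)-\delta]$. Letting $\delta\to0$ finishes the proof.

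\section{Covariances of Higher Rank} \label{app:rank}
The identity $\inf_{\mu,\bPsi}U=L(\Q_x)$ for an arbitrary fixed $\Q_x\succeq0$ is an intermediate step in \cite{Huang} that our proof bypasses. It follows from the trust region argument of Mor\'e and Sorensen \cite{More}, as we now recall.

Let $\lambda$ be the largest eigenvalue of $\Q_x$, with unit row eigenvector $\mathbf{u}$. For $\mu>\lambda$, put $\D=\mu\I-\Q_x$, $\bPsi=\Q_x\D^{-1}\Q_x$ and $\e_\mu=\hte\Q_x\D^{-1}$. The matrix in \eqref{eq:lmi} is then $[\D^{-1}\Q_x,\ \I]^H\,\D\,[\D^{-1}\Q_x,\ \I]\succeq0$, and the left side of \eqref{eq:form} equals $(\e-\e_\mu)\D(\e-\e_\mu)^H$. Hence
\begin{equation}
0\le U-L(\Q_x)\le(\e-\e_\mu)\D(\e-\e_\mu)^H \qquad\textrm{whenever } \|\e\|=\epsilon_h .
\end{equation}
If $\epsilon_h=0$, the right side tends to zero as $\mu\to\infty$, so assume that $\epsilon_h>0$. If $\|\e_\mu\|=\epsilon_h$ for some $\mu>\lambda$, take $\e=\e_\mu$. Otherwise $\|\e_\mu\|<\epsilon_h$ for all $\mu>\lambda$, because $\e_\mu$ is continuous in $\mu$ and vanishes at infinity. In that case choose $t$ so that $\e=\e_\mu+t\mathbf{u}$ has norm $\epsilon_h$. The right side is $|t|^2(\mu-\lambda)\le4\epsilon_h^2(\mu-\lambda)$, which tends to zero as $\mu\downarrow\lambda$.

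\end{document}
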